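\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Primes and Prime Powers Omitted by the Tau-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove unconditionally that for more than $97.5\%$ of all primes $\ell$,
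\[ \tau(n)\neq\pm\ell\quad\text{for every } n. \]
The best proportion in the literature is $9/11$. Our proportion persists if we also exclude $\pm\ell^m$ for all $1\le m\le\ell^c$, where $c>0$ is an absolute constant. In fact, for almost every $\ell$, the only equation in this range that is not ruled out is $\tau(p^2)=\pm\ell$. The proofs use a sieve for powers in sequences of Fibonacci type, ray class groups of real cyclotomic fields, and the modular method for a Frey curve of genus $5$.
\end{abstract}

\section{Introduction and Statement of Results}

Ramanujan's function $\tau(n)$ is defined by the expansion
\[ \Delta(z)=q\prod_{n=1}^\infty(1-q^n)^{24}=\sum_{n=1}^\infty\tau(n)q^n,\qquad q=e^{2\pi iz}. \]
Lehmer's question of whether $\tau(n)$ can vanish has led to the study of the other integers that it omits. Balakrishnan, Craig, Ono, and Tsai (\cite{BCO}, \cite{BCOT}) excluded a number of small primes, and Dembner and Jain \cite{DJ} proved that $\tau(n)\ne\pm\ell$ for every odd prime $\ell<100$. Bennett, Gherga, Patel, and Siksek \cite{BGPS} then excluded all powers of these primes. Such statements cannot hold for every $\ell$, since Lehmer \cite{Leh} found the prime value
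\[ \tau(251^2)=-80561663527802406257321747. \]
One expects them to hold for almost every $\ell$. Xiong \cite{Xi} showed that the primes of the form $|\tau(n)|$ have upper density at most $2/11$. (Densities are always natural densities inside the set of primes.) Angdinata et al.\ \cite{Ax} obtained density zero, with a power saving, assuming the $abc$ Conjecture. We lower the unconditional bound from $2/11$ to $53/2200$.

\begin{theorem}\label{main1}
The primes $\ell$ such that $\tau(n)\ne\pm\ell$ for every $n$ have lower density at least
\[ \frac{2147}{2200}=0.9759\ldots. \]
\end{theorem}

This comes from a more precise statement. Let $\mathcal D$ be the set of integers $D$ satisfying all four of the following conditions:
\begin{enumerate}
\item[(a)] $D\equiv1\pmod 3$;
\item[(b)] $D\equiv 1,3\pmod 5$, or $D\equiv57,82,107\pmod{125}$;
\item[(c)] $D\equiv1,3\pmod{23}$;
\item[(d)] $691\nmid D$, and $4D-3$ is a square (possibly zero) modulo $691$.
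\end{enumerate}

\begin{theorem}\label{main2}
Let $\varepsilon>0$. All but $O_\varepsilon(X^{7/8+\varepsilon})$ primes $\ell\le X$ have the following property: if $\tau(n)=\pm\ell$, then $n$ is the square of a prime and $\tau(n)\in\mathcal D$.
\end{theorem}

Our last theorem concerns powers of $\ell$. It needs a bound on only one of the two exponents.

\begin{theorem}\label{main3}
There are a constant $c>0$ and a set of primes $\ell$ of density one for which the following holds. If $p$ is prime, $a,m\ge1$, and
\[ \tau(p^a)=\pm\ell^m,\qquad \min(a,m)\le\ell^c, \]
then $a=2$ and $m=1$.
\end{theorem}

\begin{corollary}\label{main4}
For a set of primes $\ell$ of lower density at least $2147/2200$, we have $\tau(n)\neq\pm\ell^m$ for all $n$ and all $1\le m\le\ell^c$.
\end{corollary}

We do not reach density one in Theorem \ref{main1}. Theorem \ref{main2} shows that the sole remaining obstacle is the equation $\tau(p)^2-p^{11}=\pm\ell$. We also prove nothing when $a$ and $m$ both exceed $\ell^c$.

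Section \ref{prelim} reduces the problem to the values $\tau(p^{d-1})$ with $d$ prime. Section \ref{elem} gives the congruences for $d=3$. In Section \ref{proof12} we treat the curves $y^2=5x^{22}+4\alpha$, which govern $d=5$, and prove Theorems \ref{main1} and \ref{main2}. Dembner and Jain studied individual curves of this kind through congruences for sequences of Fibonacci type. We show that such congruences succeed for almost every $\alpha$. This handles unconditionally one of the two families for which \cite{Ax} uses the $abc$ Conjecture.

Section \ref{ray} allows arbitrary $m$ when $d\ge5$, using ray class groups. In Sections \ref{modular} and \ref{apps} we treat $d=3$ and $m\geq 2$ by the modular method. We neither compute nor eliminate the Hilbert newforms that arise. Instead, we show that each of them forces $\ell$ to be a square modulo arbitrarily many fixed primes.

\section{Preliminaries}\label{prelim}

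We first collect the Diophantine facts that we need, and then construct the primes used in our sieves.

\subsection{Values at Prime Powers}

Recall that $\tau$ is multiplicative, that $|\tau(p)|\le2p^{11/2}$ by Deligne's theorem, and that $\tau(n)$ is odd exactly when $n$ is an odd square. Also, $\tau(n)\ne\pm1$ for $n>1$ (\cite{LR}, \cite{BCO}).

For integers $P,Q$, let $u_n(P,Q)=(\alpha^n-\beta^n)/(\alpha-\beta)$, where $\alpha,\beta$ are the roots of $T^2-PT+Q$. The Hecke recurrence says that $\tau(p^{n-1})=u_n(\tau(p),p^{11})$. We have $u_n\equiv P^{n-1}\pmod Q$, and $u_d\mid u_n$ when $d\mid n$.

\begin{theorem}[Bilu--Hanrot--Voutier \cite{BHV}]\label{bhv}
Consider triples $(P,Q,n)$ with $\gcd(P,Q)=1$, $Q>1$, and $n\ge5$ odd. For all but finitely many of them, $u_n(P,Q)$ has a prime factor dividing none of $u_1,\dots,u_{n-1}$.
\end{theorem}

\begin{theorem}[Darmon--Granville \cite{DG}, Theorems 1 and 2]\label{dg}
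\hfill
\begin{enumerate}
\item If $F$ is an irreducible integral binary form of degree at least $3$, then $F(x,y)=z^{11}$ has finitely many integer solutions with $\gcd(x,y)=1$.
\item If $A,B,C$ are nonzero integers and $1/i+1/j+1/k<1$, then $Ax^i+By^j=Cz^k$ has finitely many integer solutions with $\gcd(x,y,z)=1$.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{solution} is a quadruple $(p,d,\ell,m)$, where $p,d,\ell$ are odd primes and $m\ge1$, such that $p\nmid\tau(p)$ and $\tau(p^{d-1})=\pm\ell^m$. In particular, $p\ne\ell$.
\end{definition}

\begin{lemma}\label{reduce}
The following are true.
\begin{enumerate}
\item For $\ell$ outside a set of density zero, if $\tau(p^a)=\pm\ell^m$ with $a,m\ge1$, then $(p,a+1,\ell,m)$ is a solution.
\item For $\ell$ outside a finite set, if $\tau(n)=\pm\ell$, then $n=p^{d-1}$ for a solution $(p,d,\ell,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
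Let $\ell\ge5$ and $\tau(p^a)=\pm\ell^m$. Then $p$ is odd and $a$ is even.

Suppose that $p\nmid\tau(p)$ and that $a+1$ has a divisor $d$ with $1<d<a+1$. Then $\tau(p^{d-1})$ divides $\ell^m$ and is not $\pm1$, so it is divisible by $\ell$. By Theorem \ref{bhv}, this occurs for finitely many $(p,a)$.

Suppose next that $p\mid\tau(p)$. Then $p^a\mid\tau(p^a)$, so $p=\ell$ and $m\ge2$. The primes with $\tau(\ell)=0$ have density zero \cite{Se81}. Otherwise, Deligne's bound gives $\tau(\ell)=\ell^sP$ with $\ell\nmid P$ and $1\le s\le5$. Then $\tau(\ell^a)=\ell^{sa}u_{a+1}(P,\ell^{11-2s})$. The last factor is prime to $\ell$, so it is $\pm1$. If $a\ge4$, Theorem \ref{bhv} leaves finitely many $\ell$. If $a=2$, then $P^2=\ell^{11-2s}\pm1$. This holds for $O(\sqrt X)$ primes $\ell\le X$ when $s=5$, and for finitely many when $s<5$, by Siegel's theorem on integral points. This proves (1).

In (2), $n$ is a prime power because $\tau(n')\neq\pm1$ for $n'>1$. The case $p\mid\tau(p)$ cannot occur, since $m=1$.
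\end{proof}

For an odd prime $d$, put $\nu=(d-1)/2$, $\theta=2+2\cos(2\pi/d)$, and $K_d=\Q(\theta)$. This field has degree $\nu$, discriminant $d^{\nu-1}$, and ring of integers $O_d=\Z[\theta]$. Pairing the conjugate factors of $(\alpha^d-\beta^d)/(\alpha-\beta)$ gives
\begin{equation}\label{norm}
\tau(p^{d-1})=\Phi_d(\tau(p)^2,p^{11}),\qquad \Phi_d(A,B):=\operatorname{Norm}_{K_d/\Q}(A-B\theta).
\end{equation}
The form $\Phi_d$ is irreducible, and its coefficients are at most $5^\nu$ in absolute value. For $d=5$, completing the square yields
\begin{equation}\label{five}
(2\tau(p)^2-3p^{11})^2=5p^{22}+4\tau(p^4).
\end{equation}

\begin{lemma}\label{ideal}
Let $(p,d,\ell,m)$ be a solution, and put $\gamma=\tau(p)^2-p^{11}\theta$. Then $\gamma O_d=\fl^m$ for a prime ideal $\fl$ of norm $\ell$.
\end{lemma}

\begin{proof}
The ring $O_d/(\gamma)$ has order $\ell^m$. In it $p$ is invertible and $\theta=\tau(p)^2/p^{11}$, so the ring is $\Z/\ell^m\Z$. Hence just one prime divides $\gamma$, and its residue field is $\F_\ell$.
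\end{proof}

\begin{lemma}\label{size}
There are constants $d_1\ge7$ and $c_1>0$ such that every solution satisfies $\ell^m\ge p^d$ if $d\ge d_1$, and $\ell^m\ge c_1p^5$ if $7\le d<d_1$.
\end{lemma}

\begin{proof}
Here $|\alpha|=|\beta|=p^{11/2}$. The number $\alpha/\beta$ has degree at most $2$ and logarithmic height $O(\log p)$, and $(\alpha/\beta)^d\ne1$. The theorem of Baker and W\"ustholz \cite{BW} gives $|(\alpha/\beta)^d-1|\ge p^{-C\log d}$ with $C$ absolute. Thus $\ell^m\ge\frac12p^{11(d-1)/2-C\log d}$, which proves the first bound. For each of the finitely many remaining $d$ we have $\nu\geq3$, and Roth's theorem gives $|\Phi_d(A,B)|\gg B^{\nu-5/2}\ge B^{1/2}$ for $B\ge1$.
\end{proof}

\subsection{Auxiliary Primes}

We need many primes $q$ for which $q-1$ divides one small integer. Constructions of this kind go back to Prachar and to Adleman, Pomerance, and Rumely \cite{APR}.

\begin{lemma}\label{aux}
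Fix an integer $f\ge1$ and $0<\varepsilon\le1/2$. For all large $y$, there are a multiple $L\le e^{3y}$ of $f$ and a set $\mathcal Q$ of at least $y^{2-\varepsilon}$ primes $q\le y^2$ such that $f\mid q-1$ and $q-1\mid L$.
\end{lemma}

\begin{proof}
Take $L=f\cdot\operatorname{lcm}(1,\dots,\lfloor y\rfloor)^2$, which is at most $e^{3y}$ by the prime number theorem. Put $T=y^{1-\varepsilon/2}$ and $x=fTy\le y^2$. The Bombieri--Vinogradov theorem gives
\[ \sum_{T<t\le2T}\pi(x;ft,1)\gg_f x/\log x. \]
Each prime counted has $q-1=fts$ with $s,t\le y$, so $q-1\mid L$. By the divisor bound, it is counted at most $y^{o(1)}$ times.
\end{proof}

\section{Elementary Results}\label{elem}

This section deals with $\tau(p^2)=\tau(p)^2-p^{11}$. We use the classical congruences collected in \cite{SwD}.

\begin{theorem}\label{cong}
For primes $p$ not dividing the modulus, we have
\[ \tau(p)\equiv1+p\ \ (\mathrm{mod}\ 3),\qquad \tau(p)\equiv p^{-30}+p^{41}\ \ (\mathrm{mod}\ 125),\qquad \tau(p)\equiv1+p^{11}\ \ (\mathrm{mod}\ 691), \]
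and $(p^{11},\tau(p))$ is congruent modulo $23$ to $(-1,0)$, $(1,2)$, or $(1,-1)$.
\end{theorem}

\begin{proposition}\label{local}
If $p$ and $D=\tau(p^2)$ are prime to $3\cdot5\cdot23\cdot691$, then $D\in\mathcal D$. The primes $\ell$ with $\ell\in\mathcal D$ or $-\ell\in\mathcal D$ have density $53/2200$.
\end{proposition}

\begin{proof}
Modulo $3$ we have $D\equiv1+p+p^2\in\{0,1\}$. Modulo $23$ we have $D\in\{1,3,0\}$. Modulo $691$ we have $4D-3\equiv(2p^{11}+1)^2$. This gives (a), (c), and (d).

Next, $D\equiv p^{-60}+p^{11}+p^{82}\pmod{125}$. For $p\equiv1,2,3,4\pmod5$, we get $D\equiv3,3,2,1\pmod5$, respectively. If $p\equiv3\pmod5$, write $p\equiv68(1+5t)\pmod{125}$. Since $68^2\equiv-1$, the binomial theorem gives
\[ D\equiv(1+5t)^{-60}-68(1+5t)^{11}-(1+5t)^{82}\equiv57+25(2t-t^2)\pmod{125}. \]
As $2t-t^2\equiv0,1,2\pmod5$, we obtain (b).

Condition (b) allows $53$ of the $100$ reduced classes modulo $125$. There are $346$ classes modulo $691$ for which $4D-3$ is a square, and $0$ is one of them because $691\equiv1\pmod3$. So (d) allows $345$ of the $690$ reduced classes. By Dirichlet's theorem, each sign contributes
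\[ \frac12\cdot\frac{53}{100}\cdot\frac2{22}\cdot\frac12=\frac{53}{4400}, \]
and (a) makes the two contributions disjoint.
\end{proof}

\begin{lemma}\label{small}
For each prime $r$, only finitely many solutions have $d=3$ and $r\mid m$.
\end{lemma}

\begin{proof}
For $r\ge3$, apply Theorem \ref{dg}(2), since $\frac12+\frac1{11}+\frac1r<1$. For $r=2$, put $w=\ell^{m/2}$. If $\tau(p)^2-w^2=p^{11}$, then the factors $|\tau(p)|\pm w$ are coprime. Hence $2|\tau(p)|=p^{11}+1$, contrary to Deligne's bound. If $\tau(p^2)=-w^2$, then $p=23$ or $\ell=23$, since $1$ and $3$ are squares modulo $23$ and $-1$ is not. The first case gives at most one solution, and the second gives none by \cite{BGPS}.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proof12}

The main step is to show that few of the curves in \eqref{five} have an integer point. No bound on the size of the point is needed. We use the large sieve in the following form.

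\begin{theorem}[\cite{SeMW}, \S12.1]\label{ls}
Let $\mathcal A\subset\Z^2$ lie in a square of side $N\ge1$. Suppose that $\mathcal A$ misses at least half of the classes in $(\Z/q\Z)^2$ for every $q$ in a set of primes $\mathcal Q$. Then for $Z\ge1$ we have $|\mathcal A|\ll(N^2+Z^4)/H$, where $H$ counts the squarefree integers up to $Z$ with all prime factors in $\mathcal Q$.
\end{theorem}

\begin{proposition}\label{curves}
The number of integers $0<|\alpha|\le X$ for which $y^2=5x^{22}+4\alpha$ has an integer point is $O_\varepsilon(X^{7/8+\varepsilon})$.
\end{proposition}

\begin{proof}
Let $\omega=(1+\sqrt5)/2$. An integer point gives an element $(y+x^{11}\sqrt5)/2$ of $\Z[\omega]$ of norm $\alpha$. Balancing its two conjugates by a power of $\omega$, we write it as $(a+b\omega)\omega^k$, with $k\in\Z$ and $|a|,|b|\ll\sqrt X$. The pair $(a,b)$ determines $|\alpha|$. Comparing coefficients of $\omega$ gives
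\[ aF_k+bF_{k+1}=x^{11}, \]
where $F_k$ is the Fibonacci sequence.

Apply Lemma \ref{aux} with $f=55$ and with parameter $Y=\varepsilon\log X$, so that $L\le X^{3\varepsilon}$. Every $q\in\mathcal Q$ splits in $\Q(\sqrt5)$, so $\omega^L\equiv1\pmod q$. Fix the class of $k$ modulo $L$. Then $aF_k+bF_{k+1}$ is a fixed linear form modulo each $q\in\mathcal Q$, and it is nonzero because $\gcd(F_k,F_{k+1})=1$. Only $1+(q-1)/11\le q/2$ residues are $11$-th powers. Thus Theorem \ref{ls} applies to the pairs $(a,b)$.

Take $Z=X^{1/4}$ and $j=\lfloor\log Z/(2\log Y)\rfloor$. For large $X$ we have $j\le Y$, so
\[ H\ge\binom{|\mathcal Q|}{j}\ge\left(\frac{|\mathcal Q|}{j}\right)^j\ge Y^{(1-\varepsilon)j}\ge Z^{(1-\varepsilon)/2}/Y. \]
Summing over $k$ modulo $L$ gives $O(LX/H)=O(X^{7/8+4\varepsilon})$ pairs. Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
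By Lemma \ref{reduce}(2), it suffices to consider solutions $(p,d,\ell,1)$ with $\ell\le X$. If $d\ge7$, Lemma \ref{size} gives $p\ll X^{1/5}$ and $d\ll\log X$, which accounts for $O(X^{1/5}\log X)$ primes $\ell$. If $d=5$, then \eqref{five} and Proposition \ref{curves} leave $O(X^{7/8+\varepsilon})$ primes. If $d=3$, Proposition \ref{local} shows that $\tau(p^2)\in\mathcal D$, apart from finitely many $\ell$. This proves Theorem \ref{main2}. Theorem \ref{main1} follows from the density computed in Proposition \ref{local}.
\end{proof}

\section{Prime Powers and Ray Class Groups}\label{ray}

We now let $m$ be arbitrary and $d\ge5$. For a positive integer $M$, let $G$ be the ray class group of $K_d$ modulo $M$. There is an exact sequence
\[ O_d^\times\longrightarrow(O_d/M)^\times\longrightarrow G\longrightarrow\operatorname{Cl}(K_d)\longrightarrow1. \]
We write $[\xi]$ for the image in $G$ of $\xi\in(O_d/M)^\times$. By Dirichlet's unit theorem, $O_d^\times$ has $\nu$ generators. The special shape of $\gamma$ in Lemma \ref{ideal} will confine $\fl$ to a few classes.

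\begin{proposition}\label{fixed}
Fix a prime $d\ge5$. The primes $\ell$ that occur in a solution $(p,d,\ell,m)$ have density zero.
\end{proposition}

\begin{proof}
Only finitely many solutions have $11\mid m$. For $d\ge7$ this follows from \eqref{norm} and Theorem \ref{dg}(1), and for $d=5$ from \eqref{five} and Theorem \ref{dg}(2). So assume that $11\nmid m$.

Apply Lemma \ref{aux} with $f=11d$ and $\varepsilon=1/2$. Put $M=\prod_{q\in\mathcal Q}q$ and $k=|\mathcal Q|$, and let $h$ be the class number of $K_d$. Each $q\in\mathcal Q$ splits completely in $K_d$, so the exponent of $(O_d/M)^\times$ divides $L$. Consequently the exponent of $G$ divides $hL$, and the units occupy at most $L^\nu$ classes modulo $M$.

For $\xi\in O_d/M$, let $b(\xi)$ be the coefficient of $\theta$ in the basis $1,\theta,\dots,\theta^{\nu-1}$. Let $W$ be the set of invertible $\xi$ for which $b(\xi)$ is an $11$-th power in $(\Z/M\Z)^\times$. Call $C\in G$ \emph{bad} if $C^m\in[W]$ for some $m$ prime to $11$. Since $b(\gamma)=(-p)^{11}$, the class of $\fl$ is bad unless $p$ or $\ell$ divides $M$. The exceptions involve finitely many $\ell$.

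Fix $C_0\in G$ and $m$ prime to $11$, and consider the $z\in(\Z/M\Z)^\times$ with $(C_0[z])^m\in[W]$. If there are any, then $C_0^m=[\xi_0]$ for some $\xi_0$. For each such $z$ there is a unit $\epsilon$ for which $b(\epsilon\xi_0)z^m$ is an invertible $11$-th power. For a given $\epsilon$, this holds for a proportion at most $11^{-k}$ of the $z$. Sum over $\epsilon$ modulo $M$ and $m$ modulo $hL$, and average over $C_0$. We find that the proportion of bad classes is at most
\[ hL^{\nu+1}11^{-k}\le h\,e^{3(\nu+1)y}\,11^{-y^{3/2}}. \]
By the prime ideal theorem for ray classes, this bounds the upper density of the primes $\ell=N\fl$. Let $y\to\infty$.
\end{proof}

To let $d$ grow with $\ell$, we need two uniform estimates. In both, $C$ is an absolute constant.

\begin{theorem}[Bugeaud--Gy\H ory \cite{BG}, Theorem 4]\label{tm}
Let $F$ be an irreducible integral binary form of degree $\nu\ge3$, with coefficients bounded by $H\ge3$. If $F(A,B)=\pm\ell^m$ with $\gcd(A,B)=1$ and $\ell$ prime, then $m\le(\nu H)^{C\nu}\ell^{C\nu^3}$.
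\end{theorem}

\begin{theorem}[Rademacher \cite{Rad}, Theorem 5]\label{convex}
Let $\psi$ be a nontrivial primitive ray class character of conductor $\mathfrak f$, over a field of degree $\nu$ and discriminant $\mathfrak D$. Then
\[ |L(\tfrac12+it,\psi)|\le C^\nu\big(|\mathfrak D|\,N\mathfrak f\,(2+|t|)^\nu\big)^{1/2}. \]
\end{theorem}

Both statements are weaker than the originals. Our conductors will be far larger than the primes being counted. As in Linnik's work on the least quadratic nonresidue, we therefore count products of many such primes.

\begin{proposition}\label{uniform}
There are constants $d_0,\delta,\eta>0$ such that only $O(X^{1-\eta/2})$ primes $\ell\le X$ occur in a solution with $d_0\le d\le X^{\delta/4}$.
\end{proposition}

\begin{proof}
Put $R=X^\delta$ and $d_0=1+2/\delta$, where $\delta<1/3$ will be chosen at the end. Let $X$ be large. By Theorem \ref{tm}, we have $\log m\ll d^3\log X=o(R)$. Hence some prime $r\in(R,2R]$ does not divide $m$. Fix $d$ and $r$.

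By Linnik's theorem, there are primes $q_1\equiv1$ and $q_2\equiv3\pmod4$, both congruent to $1$ modulo $dr$, such that $M=q_1q_2\le R^{C_1}$. Here $C_1\ge1$ is absolute. The group $(O_d/M)^\times$ has $r$-rank $2\nu$, so $G$ has $r$-rank at least $\nu$. Thus $G'=G/G^r$ has order at least $R^\nu$. If $\ell\nmid M$, the class of $\fl$ in $G'$ is determined by $\gamma$ modulo $M$ and $m$ modulo $r$. It is therefore one of at most $rM^2$ classes.

Let $S$ be the number of prime ideals of norm at most $X$ in one class of $G'$. Put
\[ k=\lceil(2C_1+2)\nu\delta\rceil,\qquad Y=X^k\ge R^{(2C_1+2)\nu},\qquad \eta=\frac1{4C_1+6}. \]
Since $\nu\delta\ge1$, we have $k\le(2C_1+3)\nu\delta$. We require $\delta\le2\eta$, so that $k\le\nu$. Products of $k$ of these prime ideals give at least $(S/k)^k$ distinct ideals of norm at most $Y$, all in a single class.

For a character $\psi$ of $G'$, let $\Sigma_\psi=\sum_{(\fa,M)=1}\psi(\fa)e^{-N\fa/Y}$. Taking $s=1+1/\log Y$ and using $e^{-t}\le t^{-s}$, we get
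\[ \Sigma_1\le Y^s\zeta(s)^\nu\le eY(1+\log Y)^\nu\le eYR^{\nu/2}. \]
For $\psi\ne1$, let $L_M$ be its $L$-function with the Euler factors at $M$ removed. There are at most $2\nu$ such factors. Mellin inversion and Theorem \ref{convex} give
\[ |\Sigma_\psi|=\left|\frac1{2\pi i}\int_{(1/2)}L_M(s,\psi)\Gamma(s)Y^s\,ds\right|\le Y^{1/2}(C_2d^2M)^{\nu/2}\le Y^{1/2}R^{C_1\nu}\le YR^{-\nu}, \]
with $C_2$ absolute. By orthogonality of characters,
\[ (S/k)^k\le e\left(\frac{\Sigma_1}{|G'|}+\max_{\psi\ne1}|\Sigma_\psi|\right)\le11\,YR^{-\nu/2}. \]
Hence $S\le11kXR^{-\nu/(2k)}\le11\nu X^{1-\eta}$.

Now sum over the classes, over $r$, and over $d$, and include the primes $q_1,q_2$. The total is $O(R^{2C_1+3}X^{1-\eta})$. For $\delta=\eta^2$, this is $O(X^{1-\eta/2})$.
\end{proof}

\section{A Modular Approach to $y^2=x^{11}+z^r$}\label{modular}

It remains to treat $d=3$ and $m\ge2$. Given such a solution, put
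\[ x=p,\qquad y=\tau(p),\qquad D=y^2-x^{11}=\pm\ell^m, \]
and let $r$ be the least prime factor of $m$. By Lemma \ref{small}, any fixed lower bound on $r$ costs only finitely many $\ell$. We assume throughout that $r>11$ and $\ell>11$.

Let $\zeta=e^{2\pi i/11}$, $K=K_{11}$, and $O=O_{11}$. The primes $2$ and $3$ are inert in $K$, and $11O=\fp^5$. Let $J$ be the Jacobian of the genus $5$ curve
\[ C:\ Y^2=f(T):=T^{11}-11xT^9+44x^2T^7-77x^3T^5+55x^4T^3-11x^5T-2y. \]
This family comes from the work of Tautz, Top, and Verberkmoes \cite{TTV} and Darmon \cite{Da}. Its use for equations of this signature is developed in \cite{CK} and \cite{CKV}. Our proofs of modularity and irreducibility follow the methods of Billerey, Chen, Dieulefait, and Freitas (\cite{BCDF1}, \cite{BCDF2}).

Via $T=S+x/S$, the curve $C$ is the quotient of $\widetilde C:Y^2=S^{11}+x^{11}S^{-11}-2y$ by $S\mapsto x/S$. This involution has fixed points, so $J$ embeds in the Jacobian of $\widetilde C$. Together with $[\zeta]:S\mapsto\zeta S$, it generates a dihedral group whose quotient is the $Y$-line. Hence $[\zeta]+[\zeta]^{-1}$ gives an action of $O$ on $J$, defined over $K$.

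By \cite{Ri}, we obtain compatible two-dimensional representations $\rho_\lambda$ of $G_K$, indexed by the primes $\lambda$ of $O$, with cyclotomic determinant. Write $\overline\rho_\lambda$ for the representation on $J[\lambda]$, and $a_\fq(J)\in O$ for the trace of Frobenius at a good prime $\fq$.

Choose $u,v$ with $u^{11}=y+\sqrt D$ and $uv=x$. The roots of $f$ are $T_j=\zeta^ju+\zeta^{-j}v$, for $j$ modulo $11$, and
\begin{equation}\label{roots}
T_j-T_k=(\zeta^j-\zeta^k)(u-\zeta^{-j-k}v),\qquad\prod_{i\bmod 11}(u-\zeta^iv)=2\sqrt D.
\end{equation}

\begin{lemma}\label{red}
The following are true.
\begin{enumerate}
\item $J$ has good reduction outside $22\ell$ and potentially good reduction at $\fp$.
\item $J$ is semistable at the primes above $\ell$. At these primes $J[r]$ extends to a finite flat group scheme, and the image of inertia on $J[\fp]$ has order $11$.
\item Frobenius at $3O$ has characteristic polynomial $T^2+243$.
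\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{roots}, the differences $T_j-T_k$ are units outside $22\ell$, and above $11$ they all have the same valuation. This gives (1).

Fix a place above $\ell$, normalized so that $\ell$ has valuation $1$. We may choose $u\equiv v$ there. Then $T_j-T_{-j}$ has valuation $m/2$ for $j\ne0$, and all other differences are units. So $C$ reduces to an irreducible rational curve with five nodes, each of thickness $m$. By \cite[Chapter 9]{BLR}, the geometric special fiber of the N\'eron model is an extension of $(\Z/m\Z)^5$ by a torus of dimension $5$.

The $r$-torsion of this model is separated, quasi-finite, and flat. Both of its fibers have order $r^{10}$, so it is finite. On the other hand, $11\nmid m$, so the inertia invariants of $J[\fp]$ are the $\fp$-torsion of the torus. This has order $11$, because the character group of the torus has rank one over $O$. Thus inertia acts nontrivially and unipotently on $J[\fp]$, proving (2).

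Finally, $p\neq3$ because $3\mid\tau(3)$. Since $3\nmid D$, Theorem \ref{cong} gives $p\equiv2$ and $y\equiv0\pmod3$. In characteristic $3$, the map $(S,Y)\mapsto(-S,\sqrt{-1}\,Y)$ therefore induces an $O$-linear automorphism of $J$ with square $-1$. It anticommutes with Frobenius, since $243\equiv3\pmod4$. Hence Frobenius has trace zero.
\end{proof}

By a \emph{newform} we mean a Hilbert newform over $K$ of parallel weight $2$ and trivial character, with coefficients in $\overline\Q$. We need the following cases of two general theorems.

\begin{theorem}[Modularity lifting; see \cite{KT}, Theorem 1.1]\label{lift}
If $\overline\rho_\fp$ is modular and its restriction to $G_{K(\zeta)}$ is absolutely irreducible, then $\rho_\fp$ arises from a newform.
\end{theorem}

\begin{theorem}[Level lowering \cite{Fu}, \cite{Ja}, \cite{Raj}]\label{lower}
Let $r>11$ be prime. Let $\overline\rho:G_K\to\GL_2(\overline\F_r)$ be irreducible and arise from a newform of level $\mathfrak n\mathfrak m$, where $\mathfrak m$ is squarefree and $\mathfrak n$ is prime to $r\mathfrak m$. If $\overline\rho$ is finite flat at every prime dividing $\mathfrak m$ (away from $r$, this means unramified), then it arises from a newform of level dividing $\mathfrak n$.
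\end{theorem}

\begin{proposition}\label{forms}
There is a finite set $\mathcal G$ of newforms, independent of the solution, with the following property. If $r$ exceeds an absolute constant and $\lambda\mid r$, then $\overline\rho_\lambda$ arises from some $g\in\mathcal G$, modulo a prime of $\overline\Q$ above $\lambda$.
\end{proposition}

\begin{proof}
We first prove modularity. By Lemma \ref{red}, the image of $\overline\rho_\fp$ in $\GL_2(\F_{11})$ contains an element of order $11$, and an element with irreducible characteristic polynomial $T^2+1$. It therefore contains $\SL_2(\F_{11})$ \cite[Proposition 15]{Se72}, and so does the image of $G_{K(\zeta)}$. Now $J$ is defined over $\Q$, and $G_\Q$ preserves $\fp$ and acts trivially on $O/\fp$. Hence $\overline\rho_\fp$ extends to an odd irreducible representation of $G_\Q$. By Serre's conjecture \cite{KW} and cyclic base change, $\overline\rho_\fp$ is modular. Theorem \ref{lift} then shows that the system $(\rho_\lambda)$ arises from a newform.

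The level of this form is the conductor of the system \cite{Ca}. Its part above $\ell$ is squarefree, and its exponents at $2O$ and $\fp$ are absolutely bounded \cite{BK}. By Lemma \ref{red} and Theorem \ref{lower}, it remains only to prove that $\overline\rho_\lambda$ is absolutely irreducible for large $r$.

Suppose instead that its constituents over $\overline\F_r$ are characters $\psi_1,\psi_2$. They are unramified outside $22r$. Above $2$ and $11$, the variety $J$ becomes semistable over $K(J[3])$. So for $N=|\GL_{10}(\F_3)|$, the characters $\psi_i^N$ are unramified at all places not above $r$, including the infinite ones.

Above $r$, the field $K$ is unramified and $J[\lambda]$ is finite flat. By Raynaud's theorem \cite[Corollaire 3.4.4]{Ray}, $\psi_1$ is given on inertia by a product of fundamental characters with exponents $0$ or $1$. Class field theory now provides exponents $s_\iota\in\{0,1\}$ such that
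\[ \prod_{\iota\in\operatorname{Gal}(K/\Q)}\iota(\epsilon)^{Ns_\iota}\equiv1\pmod\lambda\qquad\text{for all }\epsilon\in O^\times. \]
For each nonconstant $(s_\iota)$, the unit theorem gives a fixed $\epsilon$ for which the product is not $1$, and this bounds $r$. If $(s_\iota)$ is constant, then one of the $\psi_i$ is unramified above $r$, because $\psi_1\psi_2$ is cyclotomic. Its order then divides $Nh$, where $h$ is the class number of $K$. Lemma \ref{red}(3) gives $r\mid243^{Nh}-1$, which again bounds $r$.
\end{proof}

\section{Applications of Modularity}\label{apps}

We now use the ramification at $11$ to extract information about $\ell$ from an arbitrary $g\in\mathcal G$. The quadratic extension $K(\zeta)/K$ is ramified at $\fp$. We may therefore fix an element $\sigma$ of a Sylow pro-$2$ subgroup of an inertia group at $\fp$, such that $\sigma(\zeta)=\zeta^{-1}$.

\begin{lemma}\label{perm}
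Let $\phi\in G_K$ satisfy $\phi(\zeta)=\zeta^{-1}$. Then $\phi$ has order $2$ on $J[2]$ if it fixes $\sqrt D$, and odd order otherwise.
\end{lemma}

\begin{proof}
The field $K(J[2])$ is the splitting field of $f$. If $\phi$ fixes $\sqrt D$, then $\phi(u)=\zeta^au$ and $\phi(v)=\zeta^{-a}v$ for some $a$, so $\phi(T_j)=T_{a-j}$. Otherwise $\phi(u)=\zeta^av$ and $\phi(v)=\zeta^{-a}u$, so $\phi(T_j)=T_{j-a}$.
\end{proof}

\begin{lemma}\label{trace}
For every $\lambda\nmid11$, the trace of $\rho_\lambda(\sigma)$ is zero.
\end{lemma}

\begin{proof}
By Lemma \ref{red}(1) and \cite[Theorem 2]{ST}, inertia at $\fp$ acts on the Tate modules $V_s(J)$, for primes $s\ne11$, through a finite group and with character independent of $s$. Thus $\rho_{2O}(\sigma)$ has $2$-power order and determinant $1$. Its trace lies in an unramified extension of $\Q_2$, so its order divides $4$. Since $11\nmid D$, the element $\sigma$ fixes $\sqrt D$, and Lemma \ref{perm} shows that $\rho_{2O}(\sigma)\ne\pm1$. Hence $\sigma^2=-1$ on $V_2(J)$, and so on every $V_s(J)$. A $2\times2$ matrix with square $-1$ and determinant $1$ has trace zero.
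\end{proof}

\begin{theorem}\label{three}
The primes $\ell$ that occur in a solution with $d=3$ and $m\ge2$ have density zero.
\end{theorem}

\begin{proof}
By Lemma \ref{small} and Proposition \ref{forms}, it suffices to treat the solutions attached to a single $g\in\mathcal G$, and we may assume that $r$ is unbounded among them.

By local--global compatibility \cite{Ca}, the trace of $\sigma$ in the representations attached to $g$ is an algebraic integer independent of the coefficient prime, away from $11$. By Lemma \ref{trace}, it vanishes modulo primes of arbitrarily large characteristic. Hence it is zero.

Fix a $2$-adic representation attached to $g$. The element $\sigma$ has trace zero in it, fixes $\sqrt{-1}$, and inverts $\zeta$. By the Chebotarev density theorem, there are infinitely many primes $\fq$ of $K$ of prime norm $q$ such that
\begin{equation}\label{cheb}
a_\fq(g)\equiv0\pmod4,\qquad q\equiv1\pmod4,\qquad q\equiv-1\pmod{11}.
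\end{equation}
The first congruence is taken at the chosen place above $2$. Fix $k$ such primes with distinct norms, and assume that $\ell$ is not one of these norms.

For each of them, $a_\fq(J)$ and $a_\fq(g)$ are congruent modulo a prime above $r$. The Weil bound confines $a_\fq(J)$ to a finite set. Thus $a_\fq(J)=a_\fq(g)$ once $r$ is large, which by Lemma \ref{small} excludes only finitely many solutions. Since $2$ is inert in $K$, we then have $a_\fq(J)\in4O$.

Let $\phi$ be a Frobenius element at $\fq$, acting on the Tate module $T_2(J)$, which is free of rank $2$ over $O\otimes\Z_2$. By \eqref{cheb},
\[ \phi^2=a_\fq(J)\phi-q\equiv1\pmod2,\qquad\det(1-\phi)=1-a_\fq(J)+q\equiv2\pmod4. \]
The second congruence shows that $\phi\not\equiv1\pmod2$. So $\phi$ has order $2$ on $J[2]$. It also inverts $\zeta$, and Lemma \ref{perm} shows that $D=\pm\ell^m$ is a square modulo $q$. As $m$ is odd and $q\equiv1\pmod4$, the prime $\ell$ is a square modulo $q$.

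Apart from finitely many exceptions, $\ell$ is therefore a square modulo $k$ fixed primes. The upper density of these $\ell$ is at most $2^{-k}$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} and Corollary \ref{main4}]
Take $c=\delta/8$, with $\delta$ as in Proposition \ref{uniform}. By Lemma \ref{reduce}(1), we must show that $o(\pi(X))$ primes $\ell\le X$ occur in a solution with $(d,m)\ne(3,1)$ and $\min(d-1,m)\le X^c$. Lemma \ref{size} gives $d\le\max(d_1,m\log X)$, so in either case $d\le X^{\delta/4}$ for large $X$. Proposition \ref{uniform} handles $d\ge d_0$, Proposition \ref{fixed} handles each of the finitely many primes $5\le d<d_0$, and Theorem \ref{three} handles $d=3$. This proves Theorem \ref{main3}.

Now let $\ell$ lie in the resulting set of density one, and suppose that $\tau(n)=\pm\ell^m$ with $1\le m\le\ell^c$. By multiplicativity, $\tau(p^a)=\pm\ell^{m'}$ for some prime power $p^a$ and some $1\le m'\le m$. Theorem \ref{main3} gives $\tau(p^2)=\pm\ell$, so the corollary follows from Theorem \ref{main1}.
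\end{proof}

\begin{remark}
No congruence to a fixed modulus $N$ can dispose of the equation $\tau(p^2)=\pm\ell$ entirely. The primes $p$ whose Frobenius acts like complex conjugation in the mod $N$ representation of $\Delta$ have $\tau(p^2)\equiv1\pmod N$. On the other hand, the unproven bound $|\tau(p^2)|/p\to\infty$ would suffice. It implies that $|\tau(p^2)|\le X$ for only $o(\pi(X))$ primes $p$, and would therefore give density one in both Theorem \ref{main1} and Corollary \ref{main4}.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{APR} L. Adleman, C. Pomerance, R. Rumely, \emph{On distinguishing prime numbers from composite numbers}, Ann. of Math. 117 (1983).
\bibitem{Ax} D. K. Angdinata et al., \emph{ABC implies that Ramanujan's tau function misses almost all primes}, arXiv:2603.29970.
\bibitem{BW} A. Baker, G. W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. 442 (1993).
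\bibitem{BCO} J. Balakrishnan, W. Craig, K. Ono, \emph{Variations of Lehmer's conjecture for Ramanujan's tau-function}, arXiv:2005.10345.
\bibitem{BCOT} J. Balakrishnan, W. Craig, K. Ono, W.-L. Tsai, \emph{Variants of Lehmer's speculation for newforms}, arXiv:2005.10354.
\bibitem{BGPS} M. Bennett, A. Gherga, V. Patel, S. Siksek, \emph{Odd values of the Ramanujan tau function}, Math. Ann. 382 (2022).
\bibitem{BCDF1} N. Billerey, I. Chen, L. Dieulefait, N. Freitas, \emph{A result on the equation $x^p+y^p=z^r$ using Frey abelian varieties}, arXiv:1605.02198.
\bibitem{BCDF2} N. Billerey, I. Chen, L. Dieulefait, N. Freitas, \emph{On Darmon's program for the generalized Fermat equation, I}, arXiv:2205.15861.
\bibitem{BHV} Yu. Bilu, G. Hanrot, P. Voutier, \emph{Existence of primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math. 539 (2001).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron Models}, Springer, 1990.
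\bibitem{BK} A. Brumer, K. Kramer, \emph{The conductor of an abelian variety}, Compositio Math. 92 (1994).
\bibitem{BG} Y. Bugeaud, K. Gy\H ory, \emph{Bounds for the solutions of Thue--Mahler equations and norm form equations}, Acta Arith. 74 (1996).
\bibitem{Ca} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem{CKV} P.-J. Cazorla Garc\'ia, A. Koutsianas, L. Villagra-Torcomian, \emph{The generalized Fermat equation $Ax^2+By^r=Cz^p$ and applications}, arXiv:2605.02632.
\bibitem{CK} I. Chen, A. Koutsianas, \emph{Darmon's program: a survey}, arXiv:2507.15149.
\bibitem{Da} H. Darmon, \emph{Rigid local systems, Hilbert modular forms, and Fermat's last theorem}, Duke Math. J. 102 (2000).
\bibitem{DG} H. Darmon, A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995).
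\bibitem{DJ} S. Dembner, V. Jain, \emph{Hyperelliptic curves and newform coefficients}, arXiv:2007.08358.
\bibitem{Fu} K. Fujiwara, \emph{Level optimization in the totally real case}, arXiv:math/0602586.
\bibitem{Ja} F. Jarvis, \emph{Correspondences on Shimura curves and Mazur's principle at $p$}, Pacific J. Math. 213 (2004).
\bibitem{KT} C. Khare, J. Thorne, \emph{Automorphy of some residually $S_5$ Galois representations}, Math. Z. 286 (2017).
\bibitem{KW} C. Khare, J.-P. Wintenberger, \emph{Serre's modularity conjecture (I), (II)}, Invent. Math. 178 (2009).
\bibitem{Leh} D. H. Lehmer, \emph{The primality of Ramanujan's tau-function}, Amer. Math. Monthly 72 (1965).
\bibitem{LR} N. Lygeros, O. Rozier, \emph{Odd prime values of the Ramanujan tau function}, Ramanujan J. 32 (2013).
\bibitem{Rad} H. Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. 72 (1959).
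\bibitem{Raj} A. Rajaei, \emph{On the levels of mod $\ell$ Hilbert modular forms}, J. Reine Angew. Math. 537 (2001).
\bibitem{Ray} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).
\bibitem{Ri} K. Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. 98 (1976).
\bibitem{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem{Se81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).
\bibitem{SeMW} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.
\bibitem{ST} J.-P. Serre, J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).
\bibitem{SwD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. 350, Springer, 1973.
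\bibitem{TTV} W. Tautz, J. Top, A. Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. 43 (1991).
\bibitem{Xi} B. Xiong, \emph{Prime values of Ramanujan's tau function}, arXiv:2311.12073.
\end{thebibliography}

\end{document}
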